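\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newcommand{\A}{\mathbb A}
\newcommand{\Hy}{\mathbb H}
\newcommand{\Sc}{\mathcal S}
\newcommand{\Or}{\mathcal O}
\newcommand{\GO}{\mathrm O}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\rk}{\operatorname{rank}}
\newcommand{\vol}{\operatorname{vol}}
\numberwithin{equation}{section}
\newtheorem*{main}{Main Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\title{THETA LIFTS OF ALL AUTOMORPHIC CHARACTERS\\ OF ORTHOGONAL GROUPS}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
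We determine the theta lift to $\widetilde{\Sp}_{2n}(\A)$ of every nontrivial automorphic character of $\GO(V)(\A)$, for every quadratic space $V$ over a number field and every $n$. No convergence hypothesis is made. If $\dim V>n$, the lift is either zero or equal to the lift of an explicit character of $\GO(U)(\A)$, where $\dim U+\dim V=2n+2$. Individual theta integrals are matched through an identity of local orbital integrals. We decide when the lift is nonzero and when it is cuspidal, prove that it is irreducible, and show that there are no further coincidences between lifts.
\end{abstract}

\section{Introduction}

The theta lift of the trivial character of an orthogonal group is described by the Siegel--Weil formula, due to Weil \cite{We} when the theta integral converges and extended beyond that range in \cite{KR,Ic,GQT}. Snitz \cite{Sn} raised the problem of describing the lifts of the other automorphic characters. He solved it for the pair $(\GO(3),\widetilde{\SL}_2)$, with $\GO(3)$ anisotropic over a totally real field, by showing that these lifts come from $\GO(1)$. A classical form of this phenomenon appears in work of Schulze-Pillot \cite{SP}, and Gan \cite{Ga} proved a cubic analogue. The closest work in higher rank is that of Erez \cite{Er}. He gives local necessary conditions and a global sufficient condition for two lifts of characters to be isomorphic, and realizes the isomorphism by a pairing.

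This paper solves the problem for all dimensions, Witt indices and ranks, and over all number fields. In particular it covers the range in which the theta integral diverges. For an isotropic space this range contains all the nonzero lifts of a given character, with at most one exception.

\subsection{Description of the result}

Let $F$ be a number field with adele ring $\A$, and fix a nontrivial character $\psi$ of $\A/F$. Let $n\ge1$ and let $G$ be the metaplectic cover of $\Sp_{2n}$. Let $(V,Q)$ be a nondegenerate quadratic space of dimension $m$ and Witt index $r$. Put $H=\GO(V)$ and $[H]=H(F)\backslash H(\A)$. For an automorphic character $\xi$ of $H(\A)$ and $\varphi\in\Sc(V(\A)^n)$, consider
\begin{equation}\label{int}
I_V(\xi,\varphi)(g)=\int_{[H]}\theta(g,h,\varphi)\,\xi(h)\,dh,\qquad
\theta(g,h,\varphi)=\sum_{x\in V(F)^n}\omega(g)\varphi(h^{-1}x).
\end{equation}
Weil's condition for convergence is that $r=0$ or $m-r>n+1$. Proposition \ref{reg} gives \eqref{int} a canonical meaning whenever $\xi\ne1$ or $m\le n+1$. We write $\Theta_V(\xi)$ for the space of all $I_V(\xi,\varphi)$ and call it the lift in degree $n$.

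Let $B$ be a binary quadratic space with discriminant character $\chi_B$, and let $\beta\neq0$ be a value of $B$. Using the spinor norm and the determinant, we define an automorphic character $\xi_B$ of any orthogonal group by its values on reflections:
\[
\xi_{B,v}(\tau_x)=\chi_{B,v}(\beta\,Q(x)).
\]
Thus $\xi_{B,v}(\tau_x)=1$ exactly when $B_v$ represents $Q(x)$. Write $\Hy$ for the hyperbolic plane and $U^-$ for the space $(U,-Q)$. The zero space is allowed.

\begin{defn}
The pairs $(V,\xi)$ and $(U,\mu)$ are \emph{partners in degree $n$} if there is an anisotropic binary space $B$ over $F$ such that
\[
V\oplus U^-\simeq B\oplus\Hy^n,\qquad \xi=\xi_B,\qquad \mu=\xi_{B^-}.
\]
\end{defn}

The relation is symmetric, and it forces $\dim U=m':=2n+2-m$.

\begin{main}
Let $V$ be any quadratic space over $F$, let $\xi\ne1$ be any automorphic character of $\GO(V)(\A)$, and let $n\ge1$.
\begin{enumerate}
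\item $\Theta_V(\xi)\ne0$ if and only if $m\le n$ or $(V,\xi)$ has a partner in degree $n$. In that case $\Theta_V(\xi)$ is irreducible, and is isomorphic to the tensor product of the local theta lifts of the $\xi_v$.
\item If $(U,\mu)$ is a partner of $(V,\xi)$, then
\[
\Theta_V(\xi)=\Theta_U(\mu).
\]
\item A nonzero lift is cuspidal if and only if $V$ is anisotropic and the lifts in lower degrees vanish. When there is a partner $(U,\mu)$, this means that $V$ and $U$ are both anisotropic. The lift is square integrable if neither $V$ nor a partner of it is the hyperbolic plane.
\item If $\xi'\neq1$ and $\Theta_V(\xi)=\Theta_{V'}(\xi')\ne0$, then $(V,\xi)$ and $(V',\xi')$ are linked by a chain of isomorphisms and partnerships.
\end{enumerate}
\end{main}

\begin{rem}
For $m\ge3$ the character $\xi_B$ determines $B$. It first occurs in degree $(m+a)/2-1$, where $a$ is the dimension of the anisotropic kernel of $V\oplus B^-$. Every other nontrivial character first occurs in degree $m$. Since $a\ge m-2r-2$, an isotropic space can have a nonzero lift in Weil's range only when $n=m-r-2$.
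\end{rem}

\begin{rem}
Let $n=1$, let $V$ be the space of trace zero elements of a quaternion algebra, and write $V=\langle\kappa\rangle\oplus B$ with $B$ anisotropic. The partner of $(V,\xi_B)$ is $U=\langle\kappa\rangle$, with $\mu_v$ nontrivial exactly at the ramified places of the algebra. For a division algebra this is the theorem of \cite{Sn}. For the matrix algebra, which is excluded there, we obtain the noncuspidal unary theta series. At the other extreme, taking $U=0$ shows that the character $\xi_B$ of $\GO(B\oplus\Hy^n)$ lifts to the constant functions.
\end{rem}

Part (2) comes from an identity between individual automorphic forms. For $x\in V^n$ let $Q(x)\in\Sym_n$ be its moment matrix. Let $\Omega_T$ be the set of linearly independent $n$-tuples with $Q(x)=T$, with the measure $d_Tx=dx/dT$. Call $y\in U^n$ \emph{regular} if $\rk Q(y)=\min(\dim U,n)$. Fix a rational basis $z_0$ of an $n$-dimensional isotropic subspace of $V\oplus U^-$. On the set of such bases over $F_v$ define a sign by $\epsilon_v(hz_0)=\xi_{B,v}(h)$, for $h\in\GO(V_v\oplus U_v^-)$.

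\begin{thm}\label{matching}
Let $(V,\xi)$ and $(U,\mu)$ be partners, ordered so that $\dim V\ge\dim U$ and $V\not\simeq\Hy$. For every place $v$ and every $\varphi_v\in\Sc(V_v^n)$ there is $\varphi_{0,v}\in\Sc(U_v^n)$ such that, for all regular $y$,
\begin{equation}\label{match}
\int_{\GO(U_v)}\varphi_{0,v}(h^{-1}y)\,\mu_v(h)\,dh=\int_{\Omega_{Q(y)}(F_v)}\varphi_v(x)\,\epsilon_v(x,y)\,d_{Q(y)}x .
\end{equation}
For almost all $v$ the standard vector is matched by $c_v$ times the standard vector, and $\prod c_v$ converges to a nonzero limit. For $\varphi=\otimes\varphi_v$ and $\varphi_0=\otimes\varphi_{0,v}$ we have
\[
I_V(\xi,\varphi)=I_U(\mu,\varphi_0).
\]
\end{thm}

Following \cite{Sn}, we compare Fourier coefficients and so reduce to the local problem \eqref{match}. That problem is solved at all places at once by showing that the signed measure $\epsilon\,d_0z$ on the null cone of $(B\oplus\Hy^n)^n$ is invariant under $\Sp_{2n}$. The Fourier coefficients of low rank, which are given by divergent integrals, never have to be computed. We remove them by a choice of Schwartz function at one finite place, and then use Howe duality to return to arbitrary functions.

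The cuspidal case of part (2) should be compared with \cite{Er}, where the use of an invariant pairing already appears. The passage from dimension $m$ to dimension $2n+2-m$ parallels the first term identity of \cite{KR,Ic}, which corresponds to $B=\Hy$, and our regularization adapts the one in those papers. The inner product in Lemma \ref{model} is that of Li \cite{L1}. Lifts with $m\le n$ belong to the theory of low rank forms of Howe \cite{H1} and Li \cite{L2}.

\section{Notation}

\subsection{Fields and characters}

The standard vector $\varphi_v^0\in\Sc(V_v^n)$ is the characteristic function of $L_v^n$, for a fixed lattice $L\subset V$, and $K_v=\GO(L_v)$. We give $[H]$ volume $1$, except that for $V\simeq\Hy$ any Haar measure may be used. The measure is factored so that $\vol(K_v)=1$ for almost all $v$. Vector spaces carry self-dual measures. Infinite products over places are ordered by the norm $q_v$.

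\begin{lem}\label{char}
Let $m\geq 1$ and let $\xi$ be an automorphic character of $H(\A)$. There are a character $\chi$ of $\A^\times/F^\times$ with $\chi^2=1$, and signs $\sigma_v$ which are almost all $1$, such that $\xi_v(\tau_x)=\sigma_v\chi_v(Q(x))$. If $m\ge3$ they are unique.
\end{lem}

\begin{proof}
Reflections generate $\GO(V_v)$, so $\xi^2=1$. It suffices to show that $\xi$ is the composite of some $\chi$ with the spinor norm on $\SO(V)(\A)$. This is clear if $m=1$ or $V\simeq\Hy$. If $V$ is an anisotropic plane with discriminant field $E$, then $\SO(V)(\A)=\A_E^\times/\A^\times$ and the spinor norm is $N_{E/F}$. Here $\xi$ gives a Galois invariant idele class character of $E$. It therefore has the form $\chi\circ N_{E/F}$, and $\chi^2=1$ because it is trivial on $\A^\times$.

Let $m\ge3$. The pullback of $\xi$ to $\mathrm{Spin}(V)(\A)$ is trivial at each place where $V$ is isotropic, since there the group is generated by unipotent elements. By weak approximation it is trivial everywhere. The spinor norms of $\SO(V)(\A)$, respectively $\SO(V)(F)$, are the elements of $\A^\times$, respectively $F^\times$, which are positive at the real places where $V$ is definite \cite[91:6, 92:5, 101:8]{OM}. The quotient of these two groups is $\A^\times/F^\times$, so $\chi$ exists and is unique.
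\end{proof}

From now on $\chi$ denotes the character attached to $\xi$. For $\xi=\xi_B$ we take $\chi=\chi_B$.

\begin{lem}\label{stab}
Assume $\chi\ne1$.
\begin{enumerate}
\item[(a)] Let $w$ be finite with $\chi_w\ne1$, and let $X\subset V_w$ be nondegenerate of dimension at least $2$. If $\xi_w$ is trivial on $\GO(X)$, then $X$ is an anisotropic plane and $\xi_w=\xi_X$.
\item[(b)] Let $X\subset V$ be a nondegenerate plane. If $\xi$ is trivial on $\GO(X)(\A)$, then $X$ is anisotropic and $\xi=\xi_X$.
\end{enumerate}
\end{lem}

\begin{proof}
In (a), the spinor norm of $\SO(X)$ is surjective unless $X$ is an anisotropic plane. In both parts, the nonzero local values of the plane $X$ form a coset of $\ker\chi_{X,v}$, on which $\chi_v$ takes the constant value $\sigma_v$. Class field theory gives $\chi_X=\chi_w$ in (a) and $\chi_X=\chi$ in (b), and the claims follow.
\end{proof}

\subsection{The Weil representation}

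Over a completion $k=F_v$, the group $H$ acts on $\Sc(V^n)$ by $h\varphi(x)=\varphi(h^{-1}x)$. The Siegel parabolic subgroup of $G$ acts by
\[
\omega(n(b))\varphi(x)=\psi(\operatorname{tr}bQ(x))\varphi(x),\qquad
\omega(m(a))\varphi(x)=\chi_V(\det a)|\det a|^{m/2}\varphi(xa).
\]
Here $\chi_V$ is the discriminant character if $m$ is even, and includes a Weil index if $m$ is odd. We have $\omega_{V\oplus U^-}=\omega_V\otimes\overline{\omega_U}$. For an isotropic subspace $Y$, the map
\[
R_Y:\Sc(V^n)\to\Sc((Y^\perp/Y)^n),\qquad R_Y\varphi(x)=\int_{Y^n}\varphi(x+y)\,dy,
\]
commutes with $G$.

Let $\Theta(\xi_v)$ be the largest quotient of $\Sc(V_v^n)$ on which $H(F_v)$ acts by $\xi_v$. We use the following known facts.
\begin{itemize}
\item (Howe duality \cite{H2,Ku,GT}.) $\Theta(\xi_v)$ has finite length. If it is nonzero it has a unique irreducible quotient $\theta(\xi_v)$, the local theta lift.
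\item $\Theta(\det)=0$ when $n<m$; see \cite{SZ}.
\item At archimedean places $\Theta(\xi_v)$ is a Casselman--Wallach representation. A map between the Harish-Chandra modules of two such representations extends to a continuous map with closed image \cite[Ch.~11]{Wa}.
\end{itemize}
At archimedean places we use the full Schwartz space, Hausdorff quotients and completed tensor products. Automorphic forms are smooth but need not be $K$-finite. All maps are continuous, so identities may be checked on factorizable functions.

\subsection{Orbits}

Let $[T]$ be the nondegenerate quadratic space of dimension $\rk T$ defined by a symmetric matrix $T$. Let $x\in V^n$ and $T=Q(x)$, and let $\rho$ be the dimension of the radical of the span of $x$. Then
\begin{equation}\label{Vx}
V\simeq[T]\oplus V_x\oplus\Hy^\rho,\qquad \rho+\rk T=\rk x\le n,
\end{equation}
for a nondegenerate subspace $V_x$ orthogonal to $x$. The stabilizer $H_x$ is the semidirect product of $\GO(V_x)$ with a unipotent group. By Witt's theorem $\Omega_T$ is empty or a single orbit, and on it
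\begin{equation}\label{dimVx}
\dim V_x=2-m'+\rk T,\qquad m'=2n+2-m .
\end{equation}
The map $Q$ is submersive at points of rank $n$. The resulting measure $d_Tx$ is $H$-invariant, and for $a\in\GL_n(k)$,
\begin{equation}\label{scale}
\int_{\Omega_{{}^taTa}}f(x)\,d_{{}^taTa}x=|\det a|^{m-n-1}\int_{\Omega_T}f(xa)\,d_Tx .
\end{equation}

Suppose $\dim U\le n+1$. Then $\GO(U)$ acts properly on the regular elements of $U^n$, and the orbits are fibres of $Q$. The stabilizer is trivial if $\dim U\le n$, and is generated by a reflection if $\dim U=n+1$. The orbits of $\GO(U)\times\GL_n(k)$ on the regular elements are open.

\begin{lem}\label{temp}
If $m\ge n+1$ and $\rk T=\min(m',n)$, then $d_Tx$ is a tempered measure on $V^n$.
\end{lem}

\begin{proof}
First let $m'=0$, so that $T=0$, and let $x\in\Omega_0$. By the Iwasawa decomposition, $K\times\GL_n(k)$ is transitive on $\Omega_0$ for a compact subgroup $K$ of $H$. By \eqref{scale}, $\int|\varphi|\,d_0x$ is a constant multiple of
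\[
\int_K\int_{\mathrm M_n(k)}|\varphi(hxa)|\,|\det a|\,da\,dh,
\]
which converges. In general choose a space $U$ of dimension $m'$ and a regular $y\in U^n$ with $Q(y)=T$. Apply the first case to $V\oplus U^-$. Where $\rk x=n$, the measure on its null cone is $d_{Q(y)}x\,dy$. Hence $d_{Q(y)}x$ is tempered for almost all $y$. By \eqref{scale} and the openness of the orbits, it is tempered for all regular $y$.
\end{proof}

\section{The theta integral and its Fourier expansion}

\subsection{Regularization}

Let $w$ be a finite place. Call $\varphi_w$ \emph{cuspidal} if $R_\ell\varphi_w=0$ for every isotropic line $\ell\subset V_w$. This condition is stable under $G\times H$. A sum of tensors $\varphi_w\otimes\varphi^w$ with $\varphi_w$ cuspidal is called cuspidal at $w$.

\begin{prop}\label{reg}
If $\varphi$ is cuspidal at some finite place, then $\theta(g,h,\varphi)$ is rapidly decreasing in $h$. Suppose that $\xi\ne1$ or $m\le n+1$. There is a unique continuous linear map $\varphi\mapsto I_V(\xi,\varphi)$ which is given by \eqref{int} on such functions and satisfies $I_V(\xi,h\varphi)=\xi(h)I_V(\xi,\varphi)$. It commutes with $G(\A)$, takes values in automorphic forms, and agrees with \eqref{int} in Weil's range.
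\end{prop}

\begin{proof}
Suppose $r>0$. Choose a Witt basis $e_1,f_1,\dots,e_r,f_r$ with anisotropic complement $V_0$. Let $a=(a_1,\dots,a_r)$ act by $ae_i=a_ie_i$ and $af_i=a_i^{-1}f_i$. By reduction theory, $[H]$ is covered by elements $ac$ with $c$ in a compact set and with positive real $a_1\gg\dots\gg a_r\gg1$. Poisson summation in the coordinates along the $e_i$ gives
\begin{equation}\label{mixed}
\theta(g,ac,\varphi)=\prod_i|a_i|^n\sum_{u_i\in F^{2n}}\ \sum_{x\in V_0(F)^n}\widehat{\omega(g)c\varphi}\,(a_1u_1,\dots,a_ru_r,x).
\end{equation}
The terms with $u_1=0$ depend only on $R_{Fe_1}(\omega(g)c\varphi)$, so they vanish. The rest is $O(a_1^{-N})$ for every $N$, with a constant of moderate growth in $g$. This proves the first assertion.

Now assume that $\chi\ne1$ or $m\le n+1$. Given $\varphi$, take an odd place $w$ at which $L_w$ is self-dual, $\xi$ and $\chi$ are unramified, and $\varphi$ is $K_w$-invariant. If $m>n+1$, require also $\chi_w(\varpi)=-1$. Put $s=n+1-m/2$ and $q=q_w$, and let $r_w$ be the Witt index of $V_w$. Let $z_w$ be the element of the spherical Hecke algebra of $\SO(V_w)$ with Satake transform
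\[
\prod_{i=1}^{r_w}\bigl(X_i+X_i^{-1}-q^s-q^{-s}\bigr).
\]
For an isotropic line $\ell$, the function $h\mapsto R_\ell(h\varphi_w)$ is a spherical vector in the representation normalized induced from $|\cdot|^s\otimes\Sc((\ell^\perp/\ell)^n)$. The first factor of the product shows that $z_w$ kills it. Hence $z_w\varphi$ is cuspidal at $w$. The eigenvalue of $z_w$ on $\xi_w$ is
\[
\xi(z_w)=\prod_{i=1}^{r_w}\bigl(\chi_w(\varpi)(q^{m/2-i}+q^{i-m/2})-q^s-q^{-s}\bigr).
\]
Every factor is negative, either because $\chi_w(\varpi)=-1$ or because $s>m/2-i\ge0$. Define
\[
I_V(\xi,\varphi)(g)=\xi(z_w)^{-1}\int_{[H]}\theta(g,h,z_w\varphi)\,\xi(h)\,dh .
\]
This formula is forced, since $z_w\varphi$ is a finite combination of translates of $\varphi$. Comparison with $z_wz_{w'}\varphi$ shows that it does not depend on $w$. Equivariance under a given $h$ follows by choosing $w$ with $h_w\in K_w$, and equivariance under $G(\A)$ is clear. The values have moderate growth by \eqref{mixed}. They are finite under the centre of the enveloping algebra because each $\Theta(\xi_v)$ has finite length.

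There remains the case $\chi=1$, $\xi\ne1$, $m\ge n+2$. Here $\xi_v=\det$ at two or more places, and $\Theta(\det)=0$. So the only equivariant map is zero. If $\varphi$ is cuspidal at $w$, then \eqref{int} does vanish, as one sees by varying the component at a place $v\ne w$ with $\xi_v=\det$.

Agreement with \eqref{int} in Weil's range follows from uniqueness.
\end{proof}

\subsection{Fourier coefficients}

For $T\in\Sym_n(F)$ let $I_T(\varphi)$ be the $T$-th Fourier coefficient of $I_V(\xi,\varphi)$ at $g=1$, so that $I_V(\xi,\varphi)(1)=\sum_TI_T(\varphi)$. Put $\delta=\frac12$ if $m=n+1$ and $\delta=1$ otherwise. Partners have the same $\delta$. For $m\le n+1$ and regular $y$, define
\[
J\varphi_v(y)=\int_{H(F_v)}\varphi_v(h^{-1}y)\,\xi_v(h)\,dh .
\]
If $y$ is rational, then for almost all $v$ the condition $h^{-1}y\in L_v^n$ means $h\in K_v$, and so $J\varphi_v^0(y)=1$.

\begin{prop}\label{four}
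Let $\varphi=\otimes\varphi_v$.
\begin{enumerate}
\item[(a)] Let $m\le n+1$ and $\rk T\ge\min(m,n)$. If $T=Q(y)$ with $y\in V(F)^n$, then $I_T(\varphi)=\delta\prod_vJ\varphi_v(y)$. Otherwise $I_T(\varphi)=0$.
\item[(b)] Let $m\ge n+2$ and $\rk T\ge m'$. Suppose that, at some finite place $w$ with $\chi_w\ne1$, the function $\varphi_w$ is supported on elements of rank $n$. Then $I_T(\varphi)=0$ unless there is $x\in\Omega_T(F)$ such that $V_x$ is an anisotropic plane and $\xi=\xi_{V_x}$.
\item[(c)] Suppose that we are in case (b) and such an $x$ exists. Alternatively, suppose that $m=n+1$, $V\not\simeq\Hy$, $T=Q(x)$ is nonsingular, and $\xi$ is trivial on $H_x(\A)$. Then
\[
I_T(\varphi)=\delta\prod_v\int_{\Omega_T(F_v)}\varphi_v(x')\,\xi_{v,x}(x')\,d_Tx',\qquad\text{where }\ \xi_{v,x}(hx)=\xi_v(h).
\]
The product of the factors at the unramified places converges to a nonzero limit.
\end{enumerate}
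\end{prop}

\begin{proof}
Use a regularizing operator $z$ at a place different from $w$. Then
\begin{equation}\label{IT}
I_T(\varphi)=\xi(z)^{-1}\int_{[H]}\sum_{Q(x)=T}z\varphi(h^{-1}x)\,\xi(h)\,dh .
\end{equation}
In each case at most one orbit $H(F)x$ contributes. Thus
\begin{equation}\label{unfold}
I_T(\varphi)=\int_{H_x(F)\backslash H(\A)}\varphi(h^{-1}x)\,\xi(h)\,dh,
\end{equation}
provided that the right side converges absolutely for all Schwartz functions. In (a) it does, and $|H_x(F)|=\delta^{-1}$. This proves (a).

In (b), let $x\in\Omega_T(F)$. By \eqref{dimVx}, $\dim V_x\ge2$. As $\varphi_w$ varies among functions supported in rank $n$, formula \eqref{IT} defines a $\xi_w$-equivariant distribution on $\Omega_T(F_w)$. It is zero unless $\xi_w$ is trivial on $H_x(F_w)$. By Lemma \ref{stab}(a) we may therefore assume that $V_x$ is an anisotropic plane, and so $\rk T=m'$.

We check convergence in this case and in the case $m=n+1$ of (c). The quotient $[H_x]$ is compact, and the local integrals converge by Lemma \ref{temp}. After a change of basis in $\GL_n(F)$, write $x=(x_1,x_2)$, where $x_2$ is a basis of the radical of the span of $x$. For almost all $v$, Witt's theorem for self-dual lattices shows that the integral points of $\Omega_T(F_v)$ are the disjoint union of the orbits $K_v(x_1,x_2a)$. Here $a$ runs over the nonsingular integral $\rho\times\rho$ matrices, modulo unimodular matrices on the left. On such an orbit $\xi_{v,x}=\chi_v(\det a)$. If $\rho>0$ then $m-n-1=\rho+1$. By \eqref{scale}, the local integral of $\varphi_v^0$ is
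\begin{equation}\label{cv}
\vol(K_vx)\sum_a\chi_v(\det a)|\det a|^{\rho+1}=\vol(K_vx)\prod_{j=2}^{\rho+1}L_v(j,\chi).
\end{equation}
Without the sign, $L_v(j,\chi)$ is replaced by $\zeta_v(j)$. As $j\ge2$, the integral \eqref{unfold} converges absolutely. It vanishes unless $\xi$ is trivial on $H_x(\A)$, so Lemma \ref{stab}(b) gives (b).

For (c), choose a rational reflection $\tau$ fixing $x$, and write $H(\A)=C\cdot\SO(V)(\A)$ with $C=\prod_v\{1,\tau\}$. The Tamagawa number of $\SO(V)$ is $2$. Hence $dh$ is the product of the probability measure on $C$ and the Tamagawa measure, and \eqref{unfold} equals
\[
\tfrac12\vol([\SO(V)_x])\int_{\SO(V)_x(\A)\backslash\SO(V)(\A)}\varphi(h^{-1}x)\,\xi(h)\,dh
\]
with Tamagawa measures throughout. The volume is $1$ if $V_x$ is a line and $2$ if it is a plane. The measures $d_Tx'$ come from an invariant gauge form over $F$, so their product is the quotient measure. Finally, $\vol(K_vx)=L_v(1,\chi')^{e}(1+O(q_v^{-2}))$ with $e\in\{0,\pm1\}$ and $\chi'$ a nontrivial quadratic character. So the product converges to a nonzero limit, and no convergence factors are needed.
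\end{proof}

\subsection{Reduction to one test function}

\begin{lem}\label{rigid}
Let $w$ be finite, and let $M$ be a $G(\A^w)$-stable space of Schwartz functions away from $w$. Let $A$ be a $G(\A)$-equivariant linear map from $\Sc(V_w^n)\otimes M$ to the continuous functions on $\Sp_{2n}(F)\backslash G(\A)$, with $A(h\varphi)=\xi_w(h)A(\varphi)$ for $h\in H(F_w)$. Suppose that $\varphi_w$ has nonzero image in $\theta(\xi_w)$, and that $A(\varphi_w\otimes\phi)(1)=0$ for all $\phi\in M$. Then $A=0$.
\end{lem}

\begin{proof}
The function $A(\varphi_w\otimes\phi)$ vanishes on $\Sp_{2n}(F)G(\A^w)$, which is dense, so it is zero. The functions $\varphi_w'$ with $A(\varphi_w'\otimes M)=0$ form the inverse image of a submodule of $\Theta(\xi_w)$. This submodule is not contained in the unique maximal submodule, so it is all of $\Theta(\xi_w)$.
\end{proof}

\section{Local matching}

In this section all spaces are defined over $k=F_v$, which may be archimedean, and we drop the subscript $v$.

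\subsection{A model for the local lift}

\begin{lem}\label{model}
Let $d=\dim U\le n+1$, and let $\mu$ be a character of $\GO(U)$. The form
\[
\langle\varphi_1,\varphi_2\rangle=\int_{U^n}J\varphi_1(y)\,\overline{\varphi_2(y)}\,dy
\]
is continuous, $G$-invariant and positive semidefinite, with radical $\ker J$. If $J\ne0$, then $\Sc(U^n)/\ker J=\theta(\mu)$.
\end{lem}

\begin{proof}
Use the Cartan decomposition of $\GO(U)$, with torus coordinates $|a_1|\ge|a_2|\ge\dots\ge1$. The integral $\int|\varphi_1(h^{-1}y)\varphi_2(y)|\,dy$ is $O(\prod|a_i|^{-n})$, and the Haar density is $O(\prod|a_i|^{d-2i})$. Since $n>d-2$, the double integral over $h$ and $y$ converges absolutely. It equals $\int(h\varphi_1,\varphi_2)_{L^2}\,\mu(h)\,dh$, which is $G$-invariant.

Integrating first along orbits, we see that it also equals the integral of $J\varphi_1\overline{J\varphi_2}$ over the space of regular orbits. This gives positivity and identifies the radical. So $\Sc(U^n)/\ker J$ is a unitarizable quotient of $\Theta(\mu)$, and hence is semisimple. By Howe duality it is zero or $\theta(\mu)$.
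\end{proof}

\subsection{An invariant distribution}

Let $B$ be any binary space over $k$, split or not, and put $\chi=\chi_B$ and $W=B\oplus\Hy^n$. Let $\Omega\subset W^n$ be the orbit $\Omega_0$. Its stabilizers are extensions of $\GO(B)$ by unipotent groups, and $\xi_B$ is trivial on them. So there is a function $\epsilon:\Omega\to\{\pm1\}$, unique up to sign, with $\epsilon(hz)=\xi_B(h)\epsilon(z)$. The spinor norm on the Levi factor $\GL_n$ is the determinant, so
\begin{equation}\label{eps}
\epsilon(za)=\chi(\det a)\,\epsilon(z),\qquad a\in\GL_n(k).
\end{equation}

\begin{prop}\label{inv}
The tempered distribution $D(\Phi)=\int_\Omega\Phi(z)\,\epsilon(z)\,d_0z$ on $W^n$ is invariant under $\Sp_{2n}(k)$.
\end{prop}

\begin{proof}
The integral converges by Lemma \ref{temp}. Since $\chi_W=\chi$, invariance under the Siegel parabolic subgroup follows from \eqref{scale} and \eqref{eps}. It remains to prove invariance under the copy of $\SL_2$ which acts on the last variable.

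Suppose first that $n=1$. Use coordinates $(b,s,t)\in B\times k\times k$, with form $Q(b)+st$. A null vector with $s\ne0$ is the image of $(0,s,0)$ under a unipotent element. So, up to sign,
\[
D(\Phi)=\int_k\int_B\Phi\bigl(b,s,-Q(b)/s\bigr)\,\chi(s)|s|^{-1}\,db\,ds .
\]
Put $\hat\Phi(b,(s,u))=\int\Phi(b,s,t)\psi(tu)\,dt$. In this mixed model,
\[
\widehat{\omega(g)\Phi}(\cdot,p)=\omega_B(g)\hat\Phi(\cdot,pg),\qquad p\in k^2 .
\]
Let $N$ be the upper unipotent subgroup, and let $g_p\in\SL_2(k)$ have bottom row $p$. Define
\[
D'(\Phi)=\int_{N\backslash\SL_2(k)}\widehat{\omega(g)\Phi}\bigl(0,(0,1)\bigr)\,dg=\int_{k^2}\bigl[\omega_B(g_p)\hat\Phi(\cdot,p)\bigr](0)\,dp .
\]
By the Iwasawa decomposition, the integrand at $p=(s,u)$ is $O(\max(|s|,|u|)^{-1})$ near $0$ and is rapidly decreasing at infinity. So $D'$ converges absolutely, and it is $\SL_2$-invariant by construction. For $s\ne0$ take
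$g_p=m(s^{-1})\left(\begin{smallmatrix}0&-1\\1&0\end{smallmatrix}\right)n(u/s)$.
The integrand becomes
\[
\gamma\,\chi(s)|s|^{-1}\int_B\hat\Phi(b,(s,u))\,\psi(uQ(b)/s)\,db,
\]
where $\gamma$ is a constant root of unity. Fourier inversion in $u$ gives $D'=\pm\gamma D$. This proves the case $n=1$.

For general $n$ write $z=(z',z_n)$, and let $Y$ be the span of $z'$. With $z'$ fixed, $z_n$ runs over the null vectors of $Y^\perp$ outside $Y$. The fibre measure is the quotient of a Haar measure on $Y^\perp$ by $dQ$. By \eqref{eps}, $\epsilon(z',z_n)$ depends only on the class of $z_n$ in $Y^\perp/Y\simeq B\oplus\Hy$, and it transforms by $\xi_B$ under $\GO(Y^\perp/Y)$. So the integral over $z_n$ is a multiple, depending only on $z'$, of the distribution for $n=1$ applied to $R_Y\Phi(z',\cdot)$. Since $R_Y$ commutes with $\SL_2$, this integral is invariant. Now integrate over $z'$.
\end{proof}

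\subsection{Existence of $\varphi_0$}

Let $V\oplus U^-\simeq W$ with $m\ge m'$, and put $\xi=\xi_B$ and $\mu=\xi_{B^-}$. The character $\xi_B$ of $\GO(W)$ restricts to $\xi\otimes\mu$ on $\GO(V)\times\GO(U)$. Let $\Or\varphi(y)$ denote the right side of \eqref{match}. It converges by Lemma \ref{temp}, and it satisfies
\[
\Or\varphi(hya)=\mu(h)\,\chi(\det a)\,|\det a|^{m-n-1}\,\Or\bigl(\varphi(\,\cdot\,a)\bigr)(y),\qquad h\in\GO(U),\ a\in\GL_n(k).
\]
In particular it is continuous on the regular set.

Let $\Omega^\circ$ be the set of $(x,y)\in\Omega$ with $\rk x=n$ and $y$ regular. It is Zariski open, and it is nonempty over $\bar k$ because the right side of \eqref{dimVx} is positive when $\rk T=\min(m',n)$. The variety $\Omega$ is homogeneous under $\SO(W)$. Hence $\Omega^\circ(k)$ is nonempty and its complement has measure zero.

\begin{prop}\label{local}
There is a continuous surjective $G$-map $t:\Sc(V^n)\to\Sc(U^n)/\ker J\ne0$ with $\Or\varphi=J(t\varphi)$. It induces an isomorphism $\theta(\xi)\simeq\theta(\mu)$.
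\end{prop}

\begin{proof}
By Fubini's theorem,
\[
D(\varphi\otimes\overline{\varphi'})=\int_{U^n}\Or\varphi(y)\,\overline{\varphi'(y)}\,dy .
\]
This pairing is nonzero, and it is $G$-invariant by Proposition \ref{inv}. In the first variable it factors through $\Theta(\xi)$. Integration along the orbits of $\GO(U)$ shows that it vanishes when $J\varphi'=0$. So $J\ne0$, and by Lemma \ref{model} we have an invariant pairing of $\Theta(\xi)$ with the irreducible unitarizable representation $\theta(\mu)$.

By admissibility there is a $G$-map $t:\Theta(\xi)\to\theta(\mu)$ with $D(\varphi\otimes\overline{\varphi'})=\langle t\varphi,\varphi'\rangle$. At an archimedean place $t$ is first defined on $K$-finite vectors, and it extends by the Casselman--Wallach theorem. It is nonzero and hence surjective. The continuous functions $\Or\varphi$ and $J(t\varphi)$ have the same integral against every $\overline{\varphi'}$, so they are equal.
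\end{proof}

Any representative $\varphi_0$ of $t\varphi$ satisfies \eqref{match}.

\begin{lem}\label{test}
Let $k$ be nonarchimedean. There is a matching pair $(\varphi,\varphi_0)$ with $t\varphi\ne0$, such that $\varphi_0$ is supported on regular elements, and such that $\rk x=n$ and $\rk Q(x)\ge\min(m',n)$ on the support of $\varphi$.
\end{lem}

\begin{proof}
Take $(x,y)\in\Omega^\circ(k)$, and let $\varphi$ be the characteristic function of a small compact open neighbourhood $C$ of $x$. Then $\Or\varphi(y)\ne0$, and the rank conditions hold on $C$. The set $Q(C)$ is compact and open. Multiply any matching $\varphi_0$ by the characteristic function of $Q^{-1}(Q(C))$. This does not change $J\varphi_0=\Or\varphi$, and the product is supported on regular elements.
\end{proof}

\section{Global matching}

\subsection{Spaces of dimension at most $n+1$}

Let $m\le n+1$, and allow $\xi=1$. Let $\Sigma(V,\xi)$ be the set of matrices $Q(y)$, where $y\in V(F)^n$ is regular and $\xi$ is trivial on $H_y(\A)$. By Proposition \ref{four}(a), these are exactly the $T$ of rank at least $\min(m,n)$ with $I_T\ne0$.

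\begin{prop}\label{small}
The map $I_V(\xi,\cdot)$ factors through $\bigotimes_v\Sc(V_v^n)/\ker J$. It is nonzero if and only if $\Sigma(V,\xi)\ne\emptyset$, and then $\Theta_V(\xi)\simeq\bigotimes_v\theta(\xi_v)$.
\end{prop}

\begin{proof}
Fix a place $v$. Choose a finite place $w\ne v$ at which $J\neq0$, and choose $\varphi_w$ supported on regular elements with $J\varphi_w\ne0$. For $\varphi$ with this component at $w$, formula \eqref{IT} shows that $I_T(\varphi)=0$ when $\rk T<\min(m,n)$. If $J\varphi_v=0$, the remaining coefficients vanish by Proposition \ref{four}(a). Apply Lemma \ref{rigid}, with $M$ the space of functions whose component at $v$ lies in $\ker J$. This proves the first assertion. If $\Sigma(V,\xi)$ is empty, the same argument with no condition at $v$ shows that the lift is zero. The rest follows from Lemma \ref{model}.
\end{proof}

\subsection{Proof of Theorem \ref{matching}}

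The first assertion is Proposition \ref{local}. A change of the rational base point multiplies the $\epsilon_v$ by signs which are almost all $1$ and have product $1$. Rational points are Zariski dense in $\Omega$, so we may take $z_0=(x_0,y_0)\in\Omega^\circ(F)$.

We next treat the standard vectors. For almost all $v$, both $t_v\varphi_v^0$ and the image of the standard vector of $\Sc(U_v^n)$ are fixed by $\Sp_{2n}(\mathfrak o_v)$. The second vector has $J$-value $1$ at $y_0$. The fixed vectors of the irreducible representation $\theta(\mu_v)$ form a line, because the spherical Hecke algebra is commutative. So $t_v\varphi^0_v$ is $c_v$ times the standard vector, with $c_v=\Or\varphi_v^0(y_0)$. This is the factor \eqref{cv} for $x=x_0$, and so $\prod c_v$ converges to a nonzero limit.

Thus $t=\otimes t_v$ is defined. By Proposition \ref{small}, so is
\[
A(\varphi)=I_V(\xi,\varphi)-I_U(\mu,t\varphi).
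\]
Choose a finite place $w$ with $\chi_w\ne1$, and take the pair of Lemma \ref{test} at $w$. By Lemma \ref{rigid}, it suffices to show that the two terms have the same Fourier coefficients at $g=1$, whatever the components away from $w$.

If $\rk T<\min(m',n)$, both coefficients vanish by \eqref{IT} and the support conditions.

Suppose that $T=Q(x)=Q(y)$ with $(x,y)\in\Omega^\circ(F)$. Then $H_x$ fixes $(x,y)$, so $\xi$ is trivial on $H_x(\A)$. If $m\ge n+2$, Witt cancellation in \eqref{Vx} gives $V_x\simeq B$. We have $\epsilon_v(x',y)=\xi_{v,x}(x')\epsilon_v(x,y)$ and $\prod_v\epsilon_v(x,y)=1$. By Proposition \ref{four}(c) and (a), the two coefficients are
\[
\delta\prod_v\Or\varphi_v(y)\qquad\text{and}\qquad\delta\prod_vJ\varphi_{0,v}(y).
\]
These are equal by \eqref{match}.

It remains to show that $T$ has this form whenever $\rk T\ge\min(m',n)$ and one of the two coefficients is nonzero.

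Let $m\ge n+2$, so that $V\simeq U\oplus B\oplus\Hy^{n-m'}$. If the coefficient for $U$ is nonzero, then $[T]\simeq U$. If the coefficient for $V$ is nonzero, then $V_x\simeq B$ by Proposition \ref{four}(b) and Lemma \ref{char}, and again $[T]\simeq U$ by \eqref{Vx}. In either case both $x$ and $y$ exist.

Let $m=n+1$. By symmetry we may suppose that $T\in\Sigma(V,\xi)$. Then $V\simeq[T]\oplus\langle c\rangle$, where $B$ represents $c$ everywhere locally and hence globally. Write $B\simeq\langle c,-c'\rangle$. Then $U\simeq[T]\oplus\langle c'\rangle$, so $U$ also represents $T$. \qed

\medskip
Since $t$ is surjective, part (2) of the Main Theorem follows.

\subsection{Nonvanishing}

We now prove part (1) of the Main Theorem.

If $m\le n$, then $\Sigma(V,\xi)\neq\emptyset$, and Proposition \ref{small} applies.

If $m=n+1$, then $\Sigma(V,\xi)\ne\emptyset$ exactly when $V$ has a value $c\ne0$ with $\sigma_v=\chi_v(c)$ for all $v$. As $\xi\ne1$, this forces $\chi\ne1$. So the condition says that $\xi=\xi_B$, for an anisotropic $B$ which has a nonzero value in common with $V$. This means that $V\oplus B^-\simeq U\oplus\Hy$ for some $U$, which is to say that a partner exists. Proposition \ref{small} applies again.

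If $m\ge n+2$ and a partner exists, then $\dim U\le n$. The claim follows from part (2) and Propositions \ref{small} and \ref{local}.

Finally let $m\ge n+2$ and $\Theta_V(\xi)\ne0$. We must produce a partner. The proof of Proposition \ref{reg} shows that $\chi\ne1$. We first find a finite place $w$ with $\chi_w\ne1$, and spaces $U_w$ and $B_w$ over $F_w$, such that $V_w\oplus U_w^-\simeq B_w\oplus\Hy^n$ and $\xi_w=\xi_{B_w}$.

If $m'\ge1$, take an odd $w$ at which $L_w$ is self-dual, $\sigma_w=1$, and $\chi_w$ is unramified and nontrivial. Let $B_w$ be the norm form of the unramified quadratic extension. The anisotropic kernel of $V_w\oplus B_w^-$ has dimension at most $2$ and congruent to $m'$ modulo $2$. So $U_w$ exists.

If $m'\le0$, take any finite $w$ with $\chi_w\ne1$. Since $\Theta(\xi_w)\ne0$, some orbit in $V_w^n$ carries a nonzero $\xi_w$-equivariant distribution \cite[6.9, 6.15]{BZ}. For $x$ in this orbit, $\xi_w$ agrees on $H_x$ with a positive character, so it is trivial there. By \eqref{Vx}, $\dim V_x\ge2$, with equality only if $m'=0$ and $\rho=n$. Lemma \ref{stab}(a) shows that equality holds, and that we may take $B_w=V_x$ and $U_w=0$.

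Now take $\varphi_w$ from Lemma \ref{test}. By Lemma \ref{rigid}, some coefficient $I_T(\varphi_w\otimes\varphi^w)$ is nonzero, and necessarily $\rk T\ge m'$. Proposition \ref{four}(b) gives $x\in\Omega_T(F)$ such that $V_x$ is an anisotropic plane and $\xi=\xi_{V_x}$. By \eqref{Vx}, $V\oplus[T]^-\simeq V_x\oplus\Hy^n$. So $[T]$ provides a partner. \qed

\section{Properties of the lifts}

Let $P_j\subset G$ be the maximal parabolic subgroup with Levi factor $\GL_j\times\Sp_{2n-2j}$.

\subsection{Cuspidality}

Let $V$ be anisotropic. The constant term of $I_V(\xi,\varphi)$ along $P_j$, evaluated at $g$, is the value at $1$ of the degree $n-j$ theta integral of $\omega(g)\varphi(0,\cdot)$. For $j=n$ it vanishes because $\xi\ne1$. So the lift is cuspidal exactly when the lifts in lower degrees vanish.

Let $V$ be isotropic, and let $\xi$ be any character allowed in Proposition \ref{reg}. We show that $\Theta_V(\xi)$ is orthogonal to every cusp form $f$. By the definition of $I_V$, it suffices to consider $\varphi$ cuspidal at some place. The function
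\[
f'(h)=\int_{\Sp_{2n}(F)\backslash G(\A)}\theta(g,h,\varphi)\,\overline{f(g)}\,dg
\]
is rapidly decreasing. Let $\ell$ be a rational isotropic line. By Rallis's computation \cite[\S I]{Ra}, the constant term of $f'$ along the stabilizer of $\ell$ is the theta lift of $\bar f$ formed with $R_\ell(h\varphi)$. (The other terms of \eqref{mixed} unfold to a constant term of $f$.) Since $R_\ell(h\varphi)=0$, this constant term vanishes.

If $V\simeq\Hy$, this says that $f'=0$. Otherwise $f'$ lies in the closed invariant subspace of $L^2([H])$ on which that constant term vanishes. The subspace does not contain $\xi$, and $\xi$ occurs only once in $L^2([H])$. So the subspace is orthogonal to $\xi$. In both cases $\int_{[H]}f'\xi=0$, as required.

By part (2), a lift with a partner can therefore be cuspidal only if $V$ and $U$ are both anisotropic. Conversely, suppose that they are. If both are planes, then $n=1$ and the lift is cuspidal. Otherwise we may assume $m\ge m'$ and $m\ge3$. Then $\xi$ determines $B$, so a partner in lower degree would be Witt equivalent to $U$ and of smaller dimension. This is impossible. As $m>n$, part (1) shows that the lifts in lower degrees vanish.

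\subsection{Square integrability}

Replacing $V$ by its partner if $m\ge n+2$, we may assume that $m\le n+1$, that $V\not\simeq\Hy$, and that $\xi\ne1$ if $m=n+1$. We also assume that the lift is nonzero. If $m=2$ and $n=1$, it is cuspidal. Otherwise choose a finite place $w$ such that $V_w$ is anisotropic if $m=2$, and such that $\xi_w\ne1$ if $m=n+1$. The latter is possible because then $\xi=\xi_B$ by part (1).

We use Kudla's filtration \cite[Thm.~2.8]{Ku} of the Jacquet module of $\Sc(V_w^n)$ along $P_j$. Its quotients are indexed by $0\le i\le\min(j,r_w)$. The $i$-th quotient is induced from the stabilizer in $H$ of an $i$-dimensional isotropic subspace $Y$. The inducing space consists of the functions
\[
\phi(x,y)=\bigl[R_Y\varphi(x,\cdot)\bigr](y),\qquad x\in Y^j\text{ spanning }Y,\quad y\in(Y^\perp/Y)^{n-j}.
\]
Up to a unitary factor, the scalar $a\in\GL_j$ acts by $|a|^{jm/2}\phi(ax,y)$. The scalar $a\in\GL(Y)\subset H$ acts by $|a|^{i(n-j)}\phi(a^{-1}x,y)$. On the $\xi_w$-coinvariants the latter action is, up to sign, the modulus character $|a|^{i(m-i-1)}$. The square root of the modulus character of $P_j$ is $|a|^{j(2n-j+1)/2}$. Hence the normalized exponent of the centre of $\GL_j$ has real part
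\[
\frac{jm}2+i(n-j)-i(m-i-1)-\frac{j(2n-j+1)}2=\frac{l(l+m-2n-1)+i(i+1-m)}2,\qquad l=j-i .
\]
Both terms in the numerator are at most $0$. Their sum vanishes only if $i=j=1$ and $m=2$, or if $i=0$, $j=n$ and $m=n+1$. The first case is excluded because $V_w$ is then anisotropic. In the second case $H(F_w)$ acts trivially on the quotient, which therefore has no $\xi_w$-coinvariants.

The exponents of a global constant term are automorphic characters, so their real parts can be read off at $w$. They are thus negative along every $P_j$. By Langlands' criterion \cite[I.4.11]{MW}, the lift is square integrable. This completes the proof of part (3). \qed

\subsection{Coincidences between lifts}

We finally prove part (4). After passing to partners, we have pairs $(V_i,\xi_i)$, $i=1,2$, with the same nonzero lift. Their dimensions satisfy $m_i\le n+1$, and $\xi_i\ne1$ if $m_i=n+1$. The set $\Sigma=\Sigma(V_i,\xi_i)$ indexes the nonzero Fourier coefficients of maximal rank, so it does not depend on $i$.

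If $m_i\le n$, then $\Sigma$ is the single class $\{T:[T]\simeq V_i\}$. If $m_i=n+1$, write $\xi_i=\xi_{B_i}$ with $B_i$ anisotropic. Then $\Sigma$ consists of the $T$ with $V_i\simeq[T]\oplus\langle c\rangle$, where $c\neq0$ is a common value of $V_i$ and $B_i$. Weak approximation on the null cone of the isotropic space $V_i\oplus B_i^-$ gives the following fact.
\begin{quote}
$(*)$ Every nonzero common value of $V_i$ and $B_i$ over $F_v$ is, up to a square, a common value over $F$.
\end{quote}
At a finite place where both spaces are isotropic, $(*)$ shows that $\Sigma$ contains more than one class. So either both $m_i$ are at most $n$, or both equal $n+1$.

Suppose that both are at most $n$. Then $V_1\simeq V_2$, and we identify them. Let $y$ be rational and regular. Given $h\in\GO(V_1)(\A)$, choose $a\in\GL_n(\A)$ with $ya=hy$ and $\det a=\det h$. By Proposition \ref{four}(a), left translation by $m(a)$ multiplies the $Q(y)$-th coefficient by $\chi_{V_1}(\det a)\xi_i(h)$. Hence $\xi_1=\xi_2$.

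Suppose that both equal $n+1$. Fix $T\in\Sigma$ and write $V_i\simeq[T]\oplus\langle c_i\rangle$. If $V_1\simeq V_2$, put $B=B_2$. Otherwise put $B=\langle c_1,-c_2\rangle$, so that $V_1\oplus V_2^-\simeq B\oplus\Hy^n$. In both cases $B$ is anisotropic. It suffices to prove that $\xi_1=\xi_B$. In the first case this gives $\xi_1=\xi_2$. In the second case symmetry also gives $\xi_2=\xi_{B^-}$, so the pairs are partners.

Let $c\neq0$ be a common value of $V_1$ and $B_1$. Its orthogonal complement in $V_1$ defines an element of $\Sigma=\Sigma(V_2,\xi_2)$. It follows that $B$ represents $c$: directly in the first case, and by Witt cancellation in the second. In particular $B$ represents $c_1$. By $(*)$, $B$ represents all of $F_v^\times$, and hence splits, wherever $V_1$ and $B_1$ are both isotropic.

If $n\ge2$, then $V_1$ is isotropic at almost all places. Chebotarev's theorem gives $\chi_B=\chi_{B_1}$, and so $B\simeq B_1$.

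If $n=1$, Chebotarev's theorem shows that $\chi_B$ is one of $\chi_{B_1}$, $\chi_{B_1}\chi_{V_1}$ and $\chi_{V_1}$. For the first two we have $\xi_B=\xi_{B_1}$ on $\GO(V_1)$, since $\chi_{V_1,v}(c_1Q(x))=1$ for every anisotropic $x\in V_{1,v}$. For the third we have $B\simeq V_1$. If $V_1\simeq V_2$, this gives $\xi_2=1$, which is excluded. Otherwise it gives $V_2\simeq\Hy$, so that by part (3) only one of the two lifts is cuspidal. This is also impossible, and the proof of the Main Theorem is complete. \qed

\end{document}
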